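\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Multilevel concentration on the multislice]{A short proof of multilevel concentration on the multislice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{concentration of measure, hypercube, multilinear polynomials, multislice, sampling without replacement}

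\begin{abstract}
We give a short, self-contained proof of the concentration inequality of Sambale and Sinulis for multilinear polynomials on the multislice. Rounding the coordinates to random signs can only increase the moments of such a polynomial, and it turns the multislice into a measure on the hypercube whose density has $L^2$ norm at most $2$. On the hypercube, the moments are bounded by translating a Gaussian integral. The proof uses no functional inequality and does not assume Lata{\l}a's theorem on Gaussian chaos.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}
A \emph{multislice} is the set of all rearrangements of a fixed vector. More precisely, fix a set $\cX = \{x_1 < \dots < x_L\}$ of $L \ge 2$ real numbers and positive integers $\kappa = (\kappa_1, \dots, \kappa_L)$ with sum $N$, and let
\[
\Omega_\kappa \coloneqq \big\{ \omega \in \cX^N \colon \text{each $x_\ell$ occurs exactly $\kappa_\ell$ times in $\omega$} \big\}.
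\]
Slices of the hypercube, and with them the random graph $G(n,M)$, correspond to $L = 2$, and random permutations to $L = N$. The first $n$ coordinates of a uniformly chosen $\omega$ form a sample drawn without replacement.

We write $\IP_\kappa$ for the uniform distribution on $\Omega_\kappa$ and $\IE_\kappa$ for the corresponding expectation. The diameter of $\cX$ is $\abs{\cX} \coloneqq x_L - x_1$, and $m \coloneqq N^{-1} \sum_\ell \kappa_\ell x_\ell$ is the common mean of the coordinates. Throughout, $\omega$ has law $\IP_\kappa$, $\epsilon$ is uniform on $\{-1,1\}^N$, and $\norm{\cdot}_p$ is the $L^p$ norm of a random variable. The Euclidean norm of a vector or tensor is denoted by $\abs{\cdot}$.

The usual route to concentration on $\Omega_\kappa$ leads through functional inequalities for random transpositions, such as those in \cite{BT06, FOW22, Sal21}. Along this route, Sambale and Sinulis \cite{SS20} obtained tail bounds for multilinear polynomials of any degree. In this note we prove their theorem by a direct comparison with independent signs.

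\subsection{Concentration inequalities for multilinear polynomials}
A polynomial $f$ on $\IR^N$ is \emph{multilinear} if no variable occurs in it with an exponent larger than one. Equivalently, the entries of the tensors $\nabla^k f$ of its partial derivatives vanish whenever two indices coincide.

The tails of $f$ are described by the following norms from \cite{Lat06}. Let $P_k$ be the set of partitions of $\{1, \dots, k\}$. For a $k$-tensor $A = (a_i)_{i \in \{1,\dots,N\}^k}$ and $\cI = \{I_1, \dots, I_r\} \in P_k$, put
\[
\norm{A}_\cI \coloneqq \sup \Big\{ \sum_i a_i \prod_{\ell=1}^r y^\ell_{i_{I_\ell}} \colon y^\ell \in \IR^{N^{I_\ell}},\ \abs{y^\ell} \le 1 \text{ for } \ell = 1, \dots, r \Big\},
\]
where $i_I = (i_j)_{j \in I}$.

\begin{theorem}[{\cite[Theorem 1.2]{SS20}}]\label{thm:main}
For every $d \ge 1$ there is $c = c(d) > 0$ such that for any multislice, any multilinear polynomial $f$ of degree $d$ and any $t > 0$,
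\[
\IP_\kappa(\abs{f - \IE_\kappa f} \ge t) \le 2 \exp\Big( -c \min_{1 \le k \le d} \min_{\cI \in P_k} \Big( \frac{t}{\abs{\cX}^k \norm{\IE_\kappa \nabla^k f}_\cI} \Big)^{2/\abs{\cI}} \Big).
\]
\end{theorem}

Here $t/0$ is read as $+\infty$. For $d = 2$ the two partitions of $\{1,2\}$ give the Hilbert--Schmidt norm and the operator norm, so the theorem contains a Hanson--Wright inequality. Its counterparts for independent variables and for the Ising model are due to \cite{AW15} and \cite{AKPS19}.

The proof in \cite{SS20} starts from Beckner inequalities on the symmetric group \cite{BT06} and converts them into moment inequalities by a theorem from \cite{APS22}. It then bounds the discrete gradient by first and second derivatives, iterates this bound with auxiliary Gaussian vectors of dimensions $N$ and $N^2$, and concludes with Lata{\l}a's estimate for Gaussian chaos \cite{Lat06}. The proof below needs none of these results. Its tools are the inequalities of Jensen and Cauchy--Schwarz, Cauchy's estimate for the coefficients of a polynomial, and a change of variables in a Gaussian integral.

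\subsection{Comparison with the hypercube}
The dependence between the coordinates is removed in a single step, at a cost which depends neither on the multislice nor on the degree. Write $\mathbf{1} = (1, \dots, 1)$.

\begin{proposition}\label{prop:comparison}
For any multilinear polynomial $F$ and any $p \ge 1$,
\[
\norm{F(\omega)}_p \le 2^{1/p} \norm{F(m \mathbf{1} + \abs{\cX} \epsilon)}_{2p}.
\]
\end{proposition}

The law of $\omega$ is in general far from a product measure. However, Han and Niles-Weed \cite{HN24} showed that after independent noise is applied to its coordinates, a randomly permuted vector is within bounded $\chi^2$ divergence of an i.i.d.\ vector. We need their result for two-point noise only, and reprove this case by their method of expanding the density in elementary symmetric polynomials. The coefficient bound used for this (Lemma \ref{lem:mu}) is a weaker form of their Maclaurin-type inequality; for related estimates see \cite{Bob05, Roo12, GY14, Tao23}. What we add is the observation that for multilinear polynomials the noise can be introduced for free. The same coefficient bound also produces the expected derivatives in Theorem \ref{thm:main}.

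It remains to treat independent signs. For a $k$-tensor $A$ and $p \ge 1$, set
\[
[A]_p \coloneqq \max_{\cI \in P_k} p^{\abs{\cI}/2} \norm{A}_\cI,
\]
and let $[A]_p \coloneqq \abs{A}$ if $A$ is a scalar. Thus the norm $[A]_p$ is the largest value one can get by splitting the indices into blocks and testing each block against an array of Euclidean norm at most $\sqrt{p}$.

\begin{proposition}\label{prop:cube}
Let $k \ge 1$, and let $A$ be a $k$-tensor whose entries vanish whenever two indices coincide. For any $p \ge 1$,
\[
\norm{\langle A, \epsilon^{\otimes k} \rangle}_p \le C(k) [A]_p.
\]
\end{proposition}

This is a known consequence of Lata{\l}a's theorem, cf.\ \cite{AW15}. We prove it in full, so that no part of the work is left to a citation. The induction on the order is that of \cite{Lat06}, and the decoupling step is standard, see \cite{PG99}. The Gaussian shift which replaces Lata{\l}a's chaining argument is due to Aden-Ali \cite{Ade25}, who phrases it through the PAC-Bayesian lemma; Meller \cite[Section 3]{Mel26} applies it to random signs, among other variables. Both authors bound the mean of a random tensor norm and then invoke a separate inequality for the moments of suprema. We keep the exponential moment which the shift provides, and this makes their second step unnecessary.

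\section{Moment comparison for the multislice}\label{sect:comparison}
We begin with a normalization. Put $\tilde\omega \coloneqq (\omega - m\mathbf{1})/\abs{\cX}$ and $\tilde f(y) \coloneqq f(m\mathbf{1} + \abs{\cX} y)$. Then $\tilde\omega$ is uniform on a multislice, $\tilde f$ is multilinear of the same degree as $f$, and $\nabla^k \tilde f(\tilde\omega) = \abs{\cX}^k \nabla^k f(\omega)$ for all $k \ge 0$. Hence we may assume from now on that $m = 0$ and $\abs{\cX} = 1$. Every $\omega \in \Omega_\kappa$ then satisfies
\begin{equation}\label{eqn:normal}
\max_i \abs{\omega_i} \le 1, \qquad \sum_i \omega_i = 0, \qquad \sum_i \omega_i^2 \le \frac{N}{4}.
\end{equation}
The last bound holds because $\sum_i \omega_i^2 \le \sum_i (\omega_i - u)^2$ for the midpoint $u$ of $[x_1,x_L]$.

By symmetry, the expectation of a product of $k$ distinct coordinates equals $\mu_k \coloneqq \IE_\kappa\, \omega_1 \cdots \omega_k$, where $\mu_0 = 1$.

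\begin{lemma}\label{lem:mu}
For $0 \le k \le N$ we have $\binom{N}{k} \mu_k^2 \le (e/4)^k$.
\end{lemma}

\begin{proof}
Let $k \ge 1$. The polynomial $Q(z) \coloneqq \prod_i (1 + z\omega_i)$ is the same for all $\omega \in \Omega_\kappa$. It therefore equals its expectation, and its $k$-th coefficient is $\binom{N}{k}\mu_k$. For complex $z$, the inequality $1 + u \le e^u$ and \eqref{eqn:normal} give
\[
\abs{Q(z)}^2 = \prod_i \big(1 + 2\omega_i \operatorname{Re} z + \omega_i^2 \abs{z}^2\big) \le e^{N\abs{z}^2/4}.
\]
By Cauchy's estimate on the circle $\abs{z}^2 = 4k/N$,
\[
\binom{N}{k}^2 \mu_k^2 \le e^k \Big(\frac{N}{4k}\Big)^k \le \Big(\frac{e}{4}\Big)^k \binom{N}{k}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
For fixed $\omega$, the function $h_\omega(\epsilon) \coloneqq \prod_i (1 + \omega_i \epsilon_i)$ is a probability density with respect to the uniform measure on $\{-1,1\}^N$. Under it, the signs are independent with means $\omega_i$. Since $F$ is multilinear, it follows that $F(\omega) = \IE_\epsilon F(\epsilon) h_\omega(\epsilon)$. Put $h \coloneqq \IE_\kappa h_\omega$. The inequalities of Jensen and Cauchy--Schwarz yield
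\[
\IE_\kappa \abs{F(\omega)}^p \le \IE_\epsilon \abs{F(\epsilon)}^p h(\epsilon) \le \norm{F(\epsilon)}_{2p}^p \norm{h(\epsilon)}_2.
\]
Now $h(\epsilon) = \sum_{S \subset \{1,\dots,N\}} \mu_{\abs{S}} \prod_{i \in S} \epsilon_i$, and the products in this sum are orthonormal. So by Lemma \ref{lem:mu},
\[
\norm{h(\epsilon)}_2^2 = \sum_{k=0}^N \binom{N}{k} \mu_k^2 \le \frac{1}{1 - e/4} < 4. \qedhere
\]
\end{proof}

\section{Proof of the concentration inequality}\label{sect:proof}
If $A$ is a $(k+j)$-tensor and $M$ is a $j$-tensor, $j \ge 1$, let $AM$ be the $k$-tensor obtained by summing the last $j$ indices of $A$ against $M$. Treating these indices as one further block shows that
\begin{equation}\label{eqn:contraction}
[AM]_p \le [A]_p \abs{M}.
\end{equation}
The next lemma is a version of \eqref{eqn:contraction} for a random vector, in which its length does not appear. We call a random vector $\xi$ in $\IR^N$ \emph{sub-Gaussian} if $\IE e^{\langle \xi, v \rangle} \le e^{\abs{v}^2/2}$ for all $v \in \IR^N$.

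\begin{lemma}\label{lem:shift}
Let $\xi$ be sub-Gaussian and $k \ge 0$. For any $(k+1)$-tensor $A$ and any $p \ge 1$,
\[
\norm[\big]{[A\xi]_p}_p \le C_k [A]_p,
\]
where $C_k$ depends on $k$ only.
\end{lemma}

\begin{proof}
We may assume $[A]_p = 1$. If $k = 0$, then $\abs{A} = p^{-1/2}$, and the claim follows from $\IE \abs{\langle A, \xi \rangle}^p \le \IE e^{p \abs{\langle A, \xi \rangle}} \le 2e^{p/2}$.

Let $k \ge 1$, and fix $\cI = \{I_1, \dots, I_r\} \in P_k$. For $y = (y^1, \dots, y^r)$ with $y^\ell \in \IR^{N^{I_\ell}}$, let $V(y) \in \IR^N$ be the vector obtained by summing the indices of $A$ in $I_\ell$ against $y^\ell$ for every $\ell$. Then
\[
Z \coloneqq p^{r/2} \norm{A\xi}_\cI = \sup_{y \in T} \langle \xi, V(y) \rangle, \qquad T \coloneqq \{ y \colon \abs{y^\ell} \le \sqrt{p} \text{ for all } \ell \}.
\]
Let $g = (g^1, \dots, g^r)$ be a standard Gaussian vector of the same shape as $y$, independent of $\xi$. We claim that for all $y \in T$,
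\begin{equation}\label{eqn:twomoments}
\IE_g V(y+g) = V(y), \qquad \IE_g \abs{V(y+g)}^2 \le 2^r/p.
\end{equation}
Indeed, $V$ is linear in each block, so $V(y+g) = \sum_{J \subset \{1,\dots,r\}} V_J$, where $V_J$ uses $y^\ell$ for $\ell \in J$ and $g^\ell$ otherwise. All terms except $V(y)$ are centered. Different terms are orthogonal in $L^2$, as some $g^\ell$ occurs in only one of them. Moreover, $\IE_g \abs{V_J}^2 = \abs{A_J}^2$, where $A_J$ is the tensor obtained by summing $A$ against the $y^\ell$ with $\ell \in J$. The indices left in $A_J$ include the last one. Taking them as a single block, in addition to the $I_\ell$ with $\ell \in J$, gives $\sqrt{p}\, \abs{A_J} \le [A]_p = 1$. This proves \eqref{eqn:twomoments}.

Now define
\[
\Phi(y) \coloneqq p \langle \xi, V(y) \rangle - \frac{p^2}{2} \abs{V(y)}^2, \qquad W \coloneqq \IE_g e^{\Phi(g)}.
\]
Since $\xi$ is sub-Gaussian, $\IE W \le 1$ by Fubini's theorem. On the other hand, for any $y \in T$ we may translate the Gaussian integral by $y$ and then use Jensen's inequality, \eqref{eqn:twomoments} and $\abs{y}^2 \le rp$. This gives
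\[
W = \IE_g e^{\Phi(y+g) - \langle y, g \rangle - \abs{y}^2/2} \ge \exp\Big( p \langle \xi, V(y) \rangle - \frac{2^r p}{2} - \frac{rp}{2} \Big).
\]
Taking the supremum over $y \in T$, we obtain $Z^p \le e^{pZ} \le e^{2^r p}\, W$, and hence $\norm{Z}_p \le e^{2^r}$. It remains to sum over $\cI \in P_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
Give each $i \le N$ a uniform color $\chi_i \in \{1, \dots, k\}$, independently of each other and of $\epsilon$. Let $\xi^j$ be the vector with $\xi^j_i = \epsilon_i$ if $\chi_i = j$ and $\xi^j_i = 0$ otherwise. Distinct indices $i_1, \dots, i_k$ receive the colors $1, \dots, k$, in this order, with probability $k^{-k}$. Therefore
\[
\langle A, \epsilon^{\otimes k} \rangle = k^k\, \IE_\chi \langle A, \xi^1 \otimes \dots \otimes \xi^k \rangle.
\]
Given $\chi$, the vectors $\xi^1, \dots, \xi^k$ are independent, and they are sub-Gaussian because $\cosh u \le e^{u^2/2}$. Applying Lemma \ref{lem:shift} successively to $\xi^1, \dots, \xi^k$, with the later vectors held fixed, bounds the conditional $L^p$ norm of
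\[
\langle A, \xi^1 \otimes \dots \otimes \xi^k \rangle = (\cdots(A\xi^k)\cdots)\xi^1
\]
by $C_0 \cdots C_{k-1} [A]_p$. Jensen's inequality in $\chi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $m = 0$ and $\abs{\cX} = 1$. Write $A_k \coloneqq \nabla^k f(0)$ and $B_k \coloneqq \IE_\kappa \nabla^k f$, so that $f(y) - f(0) = \sum_{k=1}^d \langle A_k, y^{\otimes k} \rangle / k!$. For $p \ge 1$, Propositions \ref{prop:comparison} and \ref{prop:cube} and the bound $[A_k]_{2p} \le 2^{k/2} [A_k]_p$ give
\begin{equation}\label{eqn:momentA}
\norm{f - \IE_\kappa f}_p \le 2 \norm{f(\omega) - f(0)}_p \le 4 \norm{f(\epsilon) - f(0)}_{2p} \le C'(d) \max_{1 \le k \le d} [A_k]_p.
\end{equation}

Next we replace $A_k$ by $B_k$. Let $M_j$ be the $j$-tensor whose entries equal $\mu_j$ if all indices are distinct and $0$ otherwise. By Lemma \ref{lem:mu}, $\abs{M_j}^2 = j! \binom{N}{j} \mu_j^2 \le j!$. Expand $\nabla^k f$ around $0$ and take expectations. Since the entries of $A_{k+j}$ with a repeated index vanish, we get
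\[
B_k = A_k + \sum_{j=1}^{d-k} \frac{1}{j!} A_{k+j} M_j.
\]
Thus $[A_k]_p \le [B_k]_p + \sum_{j=k+1}^d [A_j]_p$ by \eqref{eqn:contraction}. Downward induction on $k$ yields $[A_k]_p \le 2^{d-k} \max_{1 \le j \le d} [B_j]_p$. Together with \eqref{eqn:momentA}, this shows that for some $K = K(d) \ge 1$ and all $p \ge 1$,
\begin{equation}\label{eqn:momentB}
\norm{f - \IE_\kappa f}_p \le K \max_{1 \le k \le d} \max_{\cI \in P_k} p^{\abs{\cI}/2} \norm{B_k}_\cI.
\end{equation}

Finally, let $\eta$ be the double minimum in the statement of the theorem. It is finite because $B_d = A_d \ne 0$. Put $p \coloneqq \eta/(2K)^2$. If $p \ge 1$, the right-hand side of \eqref{eqn:momentB} is at most $t/2$, so $\IP_\kappa(\abs{f - \IE_\kappa f} \ge t) \le 2^{-p}$ by Markov's inequality. If $p < 1$, this probability is at most $1 \le 2 \cdot 2^{-p}$. The theorem follows with $c = (\log 2)/(4K^2)$.
\end{proof}

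\begin{rem*}
Rounding to a biased cube gives slightly more. Keep the normalization, and put $a \coloneqq -x_1$, $b \coloneqq x_L$ and $v \coloneqq 4ab$. Let $\zeta_1, \dots, \zeta_N$ be independent and centered with values in $\{-2a, 2b\}$; their variance is $v$. From $(\omega_i + a)(b - \omega_i) \ge 0$ we get $\sum_i \omega_i^2 \le Nv/4$, so the proof of Lemma \ref{lem:mu}, applied to $\omega/\sqrt{v}$, gives $\binom{N}{k}\mu_k^2 \le (ev/4)^k$. With the densities $\prod_i (1 + \omega_i \zeta_i / v)$ in place of $h_\omega$, the proof of Proposition \ref{prop:comparison} then gives $\norm{F(\omega)}_p \le 2^{1/p} \norm{F(\zeta)}_{2p}$. By the Kearns--Saul inequality \cite{KS98}, $\IE e^{\lambda \zeta_1} \le e^{s^2\lambda^2/2}$ for all real $\lambda$, where $s^2 = 2(b-a)/\log(b/a)$, or $s = 1$ if $a = b$. In particular $v \le s^2$, and the present section applies to $\omega/s$ and $\zeta/s$ without change. Hence Theorem \ref{thm:main} holds with $s\abs{\cX}$ in place of $\abs{\cX}$. For $G(n,M)$ with edge density $q$ we have $s^2 \le C/\log(2/q)$. This is the logarithmic factor from \cite[Proposition 5.5]{AW15} which, as noted in \cite{SS20}, the log-Sobolev approach does not provide.
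\end{rem*}

\end{document}
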